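# OPERATOR TRIPLETS AND THE GENERAL SOLUTION OF THE FOCUSING NONLINEAR SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**: The matrix-triplet formula of Aktosun, Demontis, and van der Mee for multisoliton solutions of the focusing cubic nonlinear Schrödinger equation is extended to all initial data in $H^s(\mathbf R)$ with $s>-1/2$. A nested family of triplets of bounded operators is built from the Jost solutions of the initial datum. Each triplet gives a globally analytic exact solution, written in terms of operator exponentials. For $-1/2<s\le0$ these solutions converge in $H^s$ to the solution of the initial-value problem, uniformly on the whole time axis. No weighted decay, smallness, or spectral condition is assumed. The $L^2$ closure of the data reached by finite matrices is also determined.

## 1. INTRODUCTION

We study the initial-value problem for the focusing nonlinear Schrödinger (NLS) equation on the line,
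$$iu_t+u_{xx}+2|u|^2u=0,\qquad u(x,0)=q(x).\tag{1.1}$$
Zakharov and Shabat [20] introduced its inverse scattering transform. Harrop-Griffiths, Killip, and Vişan [13, Theorem 1.1] proved that, for $s>-1/2$, the solution map extends uniquely from the Schwartz class to a jointly continuous map $\mathbf R\times H^s\to H^s$. This fails for $s\le-1/2$. By the solution of (1.1) we mean the one given by this extension.

Aktosun, Demontis, and van der Mee [2] wrote exact solutions of (1.1) in terms of three constant matrices $A,B,C$. Their solutions are the multisolitons, with poles of any multiplicity [1,2]. They suggested that an operator $A$ on a Hilbert space would reach more general initial data.

We show that operators reach all the data for which (1.1) is well posed in the Sobolev scale. From $q$ and a number $R>0$ we construct bounded operators $A_R,B_R,C_R$ and the exact solution
$$u_R(x,t)=-2B_R^\dagger\,\Gamma_R(x,t)^{-1}e^{-2A_R^\dagger x+4i(A_R^\dagger)^2t}\,C_R^\dagger,\tag{1.2}$$
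where the dagger denotes the adjoint and $\Gamma_R$ is given in (4.2). Our main result, Theorem 6.2, is that
$$\lim_{R\to\infty}\ \sup_{t\in\mathbf R}\|u(\cdot,t)-u_R(\cdot,t)\|_{H^s}=0\qquad\text{for every }q\in H^s,\quad -\tfrac12<s\le0.\tag{1.3}$$
Smoother data are covered by taking $s=0$.

The idea is to realize the matrix of Jost solutions, which is always bounded and analytic, in place of the reflection coefficient. The realization is then restricted to the part of its spectrum in the disc $|\lambda|\le R$. This is a nonlinear analog of truncating a Fourier integral. The result has the following features.

(i) Spectral singularities, infinitely many bound states, and singular inner factors of the reciprocal transmission coefficient need no separate treatment.

(ii) The triplets depend only on $q$ and $R$, and each is a restriction of those with larger $R$. The variables $x$ and $t$ enter only through exponentials.

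(iii) The convergence is uniform for all time. Well-posedness alone cannot give this, since two solitons with nearly equal velocities eventually separate.

(iv) Infinite dimensions are necessary. A datum in $L^2$ is a limit of the data in [2] if and only if it is reflectionless (Theorem 7.3).

Operator formulas that generate solutions go back to Marchenko [17]. The computation in Section 4 is of the kind found in [2,12], and is closest to Melnikov's construction with bounded operators [18]. Our contribution is the triplet attached to an arbitrary datum, together with (1.3).

For decaying data, Zhou [21] treated arbitrary spectral singularities, and Bilman and Miller [5] based a transform on the entire fundamental matrix of the Lax pair, which we also use. Boutet de Monvel and Marchenko [6] treated limits of reflectionless potentials. Kotani, Wang, Xu, and Zhang [16] recently constructed classical solutions through Toeplitz operators for a class containing $W^{5,\infty}$. They allow nondecaying data but require smoothness, so neither their result nor ours contains the other.

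For other equations, there are Gérard's explicit formula [11] and the $L^2$ scattering theory of Frank and Read [8] for Benjamin–Ono, and an $L^2$ transform for Korteweg–de Vries [22]. The discrete focusing transform on $\ell^2$ is studied in [3]. We know of no earlier solution formula for (1.1) that covers all of $L^2$, and no earlier approximation of the form (1.3).

The spaces in Section 3 are modeled on the spectral subspaces in the Livšic–Brodskii and Sz.-Nagy–Foiaş theories [7,19]. The control of Sobolev norms by the transmission coefficient is due to Koch and Tataru [15] and Killip, Vişan, and Zhang [14]. We prove the versions we need. Standard facts about Hardy spaces are in [9].

Section 2 constructs the Jost solutions for rough potentials. Section 3 defines the triplets, and Section 4 shows that they yield exact solutions. Section 5 compares the Jost solutions of $u$ and $u_R$, and Section 6 proves (1.3). Section 7 contains examples and the closure theorem.

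## 2. PRELIMINARIES

Fix $\sigma=-s\in[0,1/2)$. Let $\mathbf C^\pm$ be the open upper and lower half planes, and put
$$J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad P=\begin{bmatrix}0&u\\-\bar u&0\end{bmatrix},\quad D=\begin{bmatrix}|u|^2&u_x\\ \bar u_x&-|u|^2\end{bmatrix},\quad\theta=\lambda x+2\lambda^2t.$$
The NLS equation is the compatibility condition for
$$\Phi_x=(-i\lambda J+P)\Phi,\qquad\Phi_t=(-2i\lambda^2J+2\lambda P+iD)\Phi.\tag{2.1}$$

Take a Schwartz potential $v$ in place of $u$. The Jost matrix $M(\lambda;x)$ is the solution of
$$M_x=-i\lambda[J,M]+PM\tag{2.2}$$
whose first column tends to $(1,0)^T$ as $x\to-\infty$ and whose second column tends to $(0,1)^T$ as $x\to+\infty$. It is analytic in $\mathbf C^+$. The function $a(\lambda)=\det M(\lambda;x)$ is the reciprocal of the transmission coefficient. We write
$$\ell(\lambda)=\ell(\bar\lambda)=-\log|a(\lambda)|,\qquad\lambda\in\mathbf C^+.$$

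The second column $m$ satisfies
$$m_1'=-2i\lambda m_1+vm_2,\qquad m_2'=-\bar vm_1,\qquad(|m|^2)'=4\operatorname{Im}\lambda\,|m_1|^2.\tag{2.3}$$
Similarly, the squared length of the first column has derivative $-4\operatorname{Im}\lambda\,|M_{21}|^2$. Hence both columns have length at most one. Any solution of (2.2) with this last property satisfies
$$\|M_{12}(\lambda;\cdot)\|_2,\ \|M_{21}(\lambda;\cdot)\|_2\le(4\operatorname{Im}\lambda)^{-1/2}.\tag{2.4}$$

To pass to rough potentials we use the Riccati equation for $\rho=m_1/m_2$ at $\lambda=i\kappa$, namely
$$(2\kappa-\partial_x)\rho=-v-\bar v\rho^2.\tag{2.5}$$
For $\kappa\ge1$ define
$$\|v\|_{\alpha,\kappa}=\|(\kappa^2+\xi^2)^{\alpha/2}\hat v\|_2,\qquad\varepsilon_\kappa(v)=\kappa^{\sigma-1/2}\|v\|_{-\sigma,\kappa}\le\kappa^{\sigma-1/2}\|v\|_{H^s}.$$

**Proposition 2.1** *The Jost matrix extends to $v\in H^s$. For each $x$ it depends continuously on $v$, locally uniformly in $\lambda\in\mathbf C^+$. Its columns have length at most one, (2.4) holds, and $M(i\kappa;x)=I+O(\kappa^{\sigma-1/2})$ uniformly in $x$ and on bounded subsets of $H^s$.*

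*There is $\varepsilon_0>0$ such that, if $\varepsilon_\kappa=\varepsilon_\kappa(v)\le\varepsilon_0$, then $\rho=(M_{12}/M_{22})(i\kappa;\cdot)$ solves (2.5), $|\rho|\le1$, and*
$$\|\rho\|_{1-\sigma,\kappa}\lesssim\|v\|_{-\sigma,\kappa},\qquad\|\rho\|_\infty\lesssim\varepsilon_\kappa,\qquad\|\bar v\rho^2\|_{-\sigma,\kappa}\lesssim\varepsilon_\kappa^2\|v\|_{-\sigma,\kappa},\tag{2.6}$$
$$2\kappa\int_{\mathbf R}\frac{|\rho|^2}{1+|\rho|^2}\,dx=\ell(i\kappa).\tag{2.7}$$
*Moreover, $M_{22}(i\kappa;x)\to1$ as $x\to+\infty$, and $M_{11}(i\kappa;x)\to1$ as $x\to-\infty$.*

PROOF: We use two standard facts. For $r>1/2$, functions in $H^r$ are bounded and act as bounded multipliers on $H^{-\sigma}$. The indicator function of a half line is a bounded multiplier on $H^\sigma$.

The scaling $v(x)=\kappa w(\kappa x)$ reduces (2.5) to $\kappa=1$, and $\|w\|_{H^s}=\varepsilon_\kappa(v)$. By the first fact, the contraction principle in $H^{1-\sigma}$ solves (2.5) whenever $\varepsilon_\kappa\le2\varepsilon_0$, for a small $\varepsilon_0$. The solution satisfies (2.6) and is continuous in $v$. By the second fact, $\int_x^\infty\bar v\rho$ is defined by duality, is $O(\varepsilon_\kappa^2)$, and is continuous in $v$. Approximating $\rho$ by test functions shows that this integral tends to zero as $x\to+\infty$.

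For Schwartz $v$, the vector
$$\begin{bmatrix}\rho\\1\end{bmatrix}\exp\int_x^\infty\bar v\rho\tag{2.8}$$
solves (2.3) and tends to $(0,1)^T$, so it equals $m$. The first column is treated by reflecting $x$. Thus, if Schwartz potentials converge in $H^s$, their Jost matrices converge at $\lambda=i\kappa$ for all large $\kappa$. They are uniformly bounded, so Vitali's theorem gives convergence in $\mathbf C^+$. The same argument gives continuity of the extension.

For Schwartz $v$, the length $|m|$ increases from $|a|$ to $1$, and integrating $(\log|m|^2)'$ gives (2.7). This identity passes to the limit by continuity, and (2.4) does so by Fatou's lemma. ∎

If $F$ is an analytic vector function, then $\log\|F\|$ is subharmonic, so it is bounded by its area means over discs. The next estimate lets us use this fact when a bound for $F$ contains $1/|a|$.

**Proposition 2.2** *For $r>0$, the integral of $\ell$ over the disc $|\lambda|<r$ is at most $10\pi r^2\ell(2ir)$. In particular, $\ell$ is locally integrable in $\mathbf C$.*

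PROOF: Let $0<y<r$. Since $a$ is bounded and analytic, $\ell(2ir)$ is at least the Poisson integral of $\ell\ge0$ over the line $\operatorname{Im}\lambda=y$. The Poisson kernel is at least $1/(5\pi r)$ where $|\operatorname{Re}\lambda|\le r$. Hence $\int_{-r}^r\ell(\xi+iy)\,d\xi\le5\pi r\,\ell(2ir)$. Now integrate in $y$. ∎

From now on $q\in H^s$ is fixed, $u$ solves (1.1), and $M(\lambda;x,t)$ is the Jost matrix of $u(\cdot,t)$.

**Proposition 2.3** *For each $(x,t)$ there is an entire matrix function $U$, with $\det U=1$ and $U(\bar\lambda)^\dagger=U(\lambda)^{-1}$, such that*
$$M(\lambda;x,t)=U(\lambda;x,t)\,M(\lambda;0,0)\,e^{i\theta J}.\tag{2.9}$$
*In particular $a$ does not depend on $t$. Both columns of $M(\lambda;x,t)$ have length one for almost every real $\lambda$.*

PROOF: For Schwartz data, $Me^{-i\theta J}$ solves (2.1) [20]. Then (2.9) holds with $U$ the solution of (2.1) that equals $I$ at the origin.

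Let Schwartz data $q_n$ converge to $q$. From (2.9),
$$\log\|U_n(\lambda)\|\le\log2+|\operatorname{Im}\theta|+\ell_n(\lambda)$$
in $\mathbf C^+$, and by symmetry in $\mathbf C^-$. For large $r$ we have $\ell_n(2ir)\le1$ for all $n$. By Proposition 2.2, the $U_n$ are therefore locally uniformly bounded in $\mathbf C$. A subsequence converges, and (2.9) follows from Proposition 2.1 and the continuity of the flow.

By (2.9), the lengths of the columns on the real axis do not depend on $(x,t)$. Hence $|M_{22}(i\kappa;x,0)|$ is at most the Poisson integral of $|m(\cdot;0,0)|\le1$. Letting $x\to+\infty$ forces $|m|=1$ almost everywhere. For the first column, let $x\to-\infty$. ∎

## 3. REPRESENTATION OF THE DATA BY OPERATOR TRIPLETS

In this section $M=M(\lambda;0,0)$. Give $L^2(\mathbf R;\mathbf C^2)$ the measure $d\lambda/2\pi$, and let $\mathbf H_\pm$ be its Hardy subspaces. On the real axis put $\tilde M=(\operatorname{adj}M)^\dagger$, where adj is the adjugate. By Proposition 2.3,
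$$MM^\dagger+\tilde M\tilde M^\dagger=\operatorname{tr}(MM^\dagger)\,I=2I.\tag{3.1}$$

Let $\mathcal X_R$ be the space of pairs $\eta=(f,g)\in\mathbf H_-\oplus L^2(\mathbf R;\mathbf C^2)$ such that

a) $g=0$ outside $[-R,R]$;

b) $Mf+\tilde Mg\in\mathbf H_+$;

c) $f$ continues analytically to $|\lambda|>R$ and vanishes at infinity.

With $f^\infty=\lim_{\lambda\to\infty}\lambda f(\lambda)$, define
$$T\eta=(\lambda f-f^\infty,\ \lambda g),\qquad V\eta=f^\infty.\tag{3.2}$$
The triplet associated with $q$ and $R$ is
$$A_R=-iT,\qquad B_R^\dagger\eta=-f_1^\infty,\qquad C_R\eta=f_2^\infty.\tag{3.3}$$
The spaces $\mathcal X_R$ increase with $R$, and the rules (3.2) do not involve $R$.

**Proposition 3.1** *The space $\mathcal X_R$ is a Hilbert space, $T$ and $V$ are bounded on it, and $T-T^\dagger=iV^\dagger V$. Equivalently,*
$$A_R+A_R^\dagger=B_RB_R^\dagger+C_R^\dagger C_R.\tag{3.4}$$

PROOF: Put $h=Mf+\tilde Mg$. Then $h=Mf$ for almost every real $|\lambda|>R$. By Privalov's uniqueness theorem, the same holds in the part of $\mathbf C^+$ where $|\lambda|>R$. The pointwise bound for Hardy functions now gives
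$$|f(\lambda)|\le2\|\eta\|\,|\operatorname{Im}\lambda|^{-1/2}e^{\ell(\lambda)},\qquad|\lambda|>R.$$
Taking area means of the logarithm, we get $|f(\lambda)|\le c(\lambda)\|\eta\|$, with $c$ locally bounded in $|\lambda|>R$. So c) is preserved under limits, $\mathcal X_R$ is closed, and $V$ is bounded.

The functions $\lambda f-f^\infty$ and $\lambda h-Mf^\infty$ belong to the Smirnov classes of $\mathbf C^-$ and $\mathbf C^+$, respectively. Their boundary values are square integrable, so they lie in $\mathbf H_-$ and $\mathbf H_+$. Thus $T$ maps $\mathcal X_R$ into itself, and it is bounded by the closed graph theorem.

Closing the contour in $\mathbf C^-$ gives $\mathrm{p.v.}\int f\,d\lambda=i\pi f^\infty$. Hence $\operatorname{Im}\langle T\eta,\eta\rangle=\frac12|f^\infty|^2$, which is the stated identity. ∎

The spectrum of $T$ therefore lies in the closed upper half plane. The Laurent coefficients of $f$ are $VT^k\eta$, so
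$$f(\lambda)=V(\lambda-T)^{-1}\eta\qquad\text{for large }|\lambda|\text{ and for }\lambda\in\mathbf C^-.\tag{3.5}$$
Introduce the characteristic function
$$\Theta(\lambda)=I-iV(\lambda-T^\dagger)^{-1}V^\dagger.\tag{3.6}$$
Multiplying out and using $T-T^\dagger=iV^\dagger V$, we obtain
$$I-\Theta(\mu)^\dagger\Theta(\lambda)=-i(\lambda-\bar\mu)\,V(\bar\mu-T)^{-1}(\lambda-T^\dagger)^{-1}V^\dagger,\tag{3.7}$$
$$I-\Theta(\lambda)\Theta(\mu)^\dagger=-i(\lambda-\bar\mu)\,V(\lambda-T^\dagger)^{-1}(\bar\mu-T)^{-1}V^\dagger,\tag{3.8}$$
$$\Theta(\lambda)V(\lambda-T)^{-1}=V(\lambda-T^\dagger)^{-1}.\tag{3.9}$$
By (3.7), $\Theta$ is a contraction in $\mathbf C^+$. By (3.5) and c), $\Theta(\bar\lambda)^\dagger$ continues analytically to $|\lambda|>R$, and hence so does $\Theta$. By (3.7) again, $\Theta$ is unitary for real $|\lambda|>R$.

Next we split $a$ into its parts inside and outside the disc. Let $\lambda_j$ be its zeros, counted with multiplicity. Since $|a|\le1$ and $a(i\kappa)\to1$, the canonical factorization gives a positive measure $\nu$ with
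$$\ell(\lambda)=\sum_j\log\left|\frac{\lambda-\bar\lambda_j}{\lambda-\lambda_j}\right|+\frac1\pi\int_{\mathbf R}\frac{\operatorname{Im}\lambda}{|\xi-\lambda|^2}\,d\nu(\xi),\qquad\lambda\in\mathbf C^+.$$
Define
$$a_R(\lambda)=\prod_{|\lambda_j|\le R}\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\ \exp\left(\frac i\pi\int_{[-R,R]}\frac{d\nu(\xi)}{\xi-\lambda}\right),\qquad d_R=\frac a{a_R}.$$
The function $a_R$ is analytic and nonzero in $|\lambda|>R$, including infinity, and has modulus one at the real points there. The function $d_R$ has the following properties:

- $|a|\le|d_R|\le1$ in $\mathbf C^+$, and $|d_R|\to1$ pointwise as $R\to\infty$.
- Its boundary modulus is $1$ on $(-R,R)$ and $|a|$ outside.
- It is bounded away from zero on $\mathbf C^+\cap\{|\lambda|\le r\}$ for each $r<R$.

We also need the outer function
$$\omega(\lambda)=\exp\left(\frac{\log2}{2\pi i}\int_{-R}^R\frac{d\xi}{\xi-\lambda}\right).$$
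Its boundary modulus is $\sqrt2$ on $(-R,R)$ and $1$ outside, and $\omega(\infty)=1$. The next theorem says that $\omega\Theta$ carries all the spectral information of $M$ inside the disc.

**Theorem 3.2** *The matrix $Z=M(\omega\Theta)^{-1}$ is bounded and analytic in $\mathbf C^+$, and is unitary almost everywhere on $(-R,R)$. Moreover, $|\det Z|\ge|d_R|^2$ in $\mathbf C^+$.*

PROOF: Put $X=M\Theta^{-1}$. We first bound $X$. Fix $\mu\in\mathbf C^+$ and $e\in\mathbf C^2$, and define two elements of $\mathbf H_-$ by
$$k_0=\frac e{\lambda-\mu},\qquad k_1=\frac{M(\mu)e}{2(\lambda-\mu)}.$$
By b), every $\eta\in\mathcal X_R$ is orthogonal to $(M^\dagger k_1,\tilde M^\dagger k_1)$. Cauchy's formula therefore gives
$$|e^\dagger f(\bar\mu)|=|\langle f,k_0\rangle|\le\|\eta\|\,\|(k_0-M^\dagger k_1,\,-\tilde M^\dagger k_1)\|.$$
By (3.1) and the fact that $Mk_0-2k_1\in\mathbf H_+$, the square of the last norm is
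$$\frac{|e|^2-\frac12|M(\mu)e|^2}{2\operatorname{Im}\mu}.$$
On the other hand, (3.5) and (3.7) give
$$\sup_{\|\eta\|\le1}|e^\dagger f(\bar\mu)|^2=\frac{|e|^2-|\Theta(\mu)e|^2}{2\operatorname{Im}\mu}.$$
Hence $|M(\mu)e|^2\le2|\Theta(\mu)e|^2$. The singularities of $X$ are thus removable, and $\|X\|\le\sqrt2$.

Next we bound $X^{-1}$. By (3.8), the reproducing kernel of $\mathbf H_+$ splits as
$$\frac{iI}{\lambda-\bar\mu}=V(\lambda-T^\dagger)^{-1}(\bar\mu-T)^{-1}V^\dagger+\frac{i\,\Theta(\lambda)\Theta(\mu)^\dagger}{\lambda-\bar\mu}.$$
By the theorem on sums of reproducing kernels [4], the map
$$(\eta,k_+)\mapsto V(\lambda-T^\dagger)^{-1}\eta+\Theta k_+\tag{3.10}$$
is a contraction from $\mathcal X_R\oplus\mathbf H_+$ to $\mathbf H_+$.

Take $k\in\mathbf H_+$ and put $h=d_Rk$. Define square-integrable functions $\varphi$ and $g$ by
$$(\varphi,g)=\begin{cases}\frac12(M^\dagger h,\ \tilde M^\dagger h),&|\lambda|<R,\\[2pt](M^{-1}h,\ 0)=((\operatorname{adj}M)k/a_R,\ 0),&|\lambda|>R.\end{cases}$$
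By (3.1), $M\varphi+\tilde Mg=h$. Write $\varphi=f+k_+$ with $f\in\mathbf H_-$ and $k_+\in\mathbf H_+$. Then $\eta=(f,g)$ satisfies a) and b).

By Morera's theorem, $(\operatorname{adj}M)k/a_R-k_+$ continues $f$ across the real axis to all of $|\lambda|>R$. The continuation is $O(|\operatorname{Im}\lambda|^{-1/2})$ near infinity, so its Laurent coefficients of nonnegative index vanish. Thus $\eta\in\mathcal X_R$.

By (3.5) and (3.9), the function $X^{-1}h=\Theta M^{-1}h$ is the image of $(\eta,k_+)$ under (3.10). It therefore lies in $\mathbf H_+$, and
$$\int_{\mathbf R}|X^{-1}h|^2\le\int_{\mathbf R}\left(|\varphi|^2+|g|^2\right)=\frac12\int_{|\lambda|<R}|h|^2+\int_{|\lambda|>R}|M^{-1}h|^2.$$
The contributions from $|\lambda|>R$ cancel, because $\Theta$ is unitary there. Since $\|X\|\le\sqrt2$, we also have $|X^{-1}h|^2\ge\frac12|h|^2$ pointwise. So equality holds almost everywhere on $(-R,R)$. Taking $k=e/(\lambda+i)$ for a countable dense set of vectors $e$, we see that $X/\sqrt2$, and hence $Z=X/\omega$, is unitary there.

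Finally, $d_RX^{-1}$ multiplies $\mathbf H_+$ into itself, so it is bounded and analytic. Hence $d_R^2/\det Z$ is bounded and analytic. Its boundary modulus is $1$ on $(-R,R)$ and $|a|\le1$ outside. The maximum principle gives the last assertion. ∎

## 4. EXPLICIT SOLUTIONS FROM OPERATOR TRIPLETS

Let $A$ be a bounded operator on a Hilbert space, $B$ a vector, and $C$ a bounded functional. We call the triplet *admissible* if $A+A^\dagger=BB^\dagger+C^\dagger C$. In that case
$$\frac d{dy}\|e^{-Ay}\eta\|^2=-|B^\dagger e^{-Ay}\eta|^2-|Ce^{-Ay}\eta|^2.$$
Hence the following integral converges strongly and has the stated properties:
$$Q=\int_0^\infty e^{-A^\dagger y}C^\dagger Ce^{-Ay}\,dy,\qquad0\le Q\le I,\qquad A^\dagger Q+QA=C^\dagger C.\tag{4.1}$$
Define
$$E=e^{-2Ax-4iA^2t},\qquad\Gamma=I-Q+E^\dagger QE,\qquad w(x,t)=-2B^\dagger\Gamma^{-1}E^\dagger C^\dagger,\tag{4.2}$$
$$\mathcal V=\begin{bmatrix}-B^\dagger\\CE\end{bmatrix},\qquad\Theta(\lambda;x,t)=I-i\mathcal V\,\Gamma^{-1}(\lambda+iA^\dagger)^{-1}\mathcal V^\dagger.\tag{4.3}$$
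For the triplet (3.3), $w$ is the function $u_R$ of (1.2), and $\Theta(\lambda;0,0)$ is (3.6).

**Theorem 4.1** *Let the triplet be admissible, and put $\tau=\|B\|^2+\|C\|^2$.*

*(i) For all real $x,t$, the operator $\Gamma$ is positive and invertible, and $\Gamma-I$ is of trace class.*

*(ii) The matrix $\Theta e^{-i\theta J}$ solves (2.1) with potential $w$, and $w$ is a real-analytic solution of the NLS equation on the whole plane.*

*(iii) We have $|w|\le\tau$, $\|w(\cdot,t)\|_2^2\le2\tau$, and $|w|^2=\partial_x^2\log\det\Gamma$.*

PROOF: Put $p=(I-J)/2$. From (4.1) and (4.2) we get
$$\mathcal V_x=-2p\mathcal VA,\qquad\mathcal V_t=-4ip\mathcal VA^2,\qquad A^\dagger\Gamma+\Gamma A=\mathcal V^\dagger\mathcal V,\tag{4.4}$$
$$\Gamma_x=-2\mathcal V^\dagger p\mathcal V,\qquad\Gamma_t=4i(A^\dagger\mathcal V^\dagger p\mathcal V-\mathcal V^\dagger p\mathcal VA),\qquad\Gamma(0,0)=I.\tag{4.5}$$
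Integrating (4.5) shows that $\Gamma-I$ is of trace class. Clearly $\Gamma\ge0$. If $\Gamma\eta=0$, then $(I-Q)\eta=0$ and $QE\eta=0$. The kernel of $Q$ is $\bigcap_k\ker CA^k$, which is invariant under $E^{-1}$. Hence $Q\eta=0$, and so $\eta=0$. The Fredholm alternative gives (i).

Let $W=\mathcal V\Gamma^{-1}$, $S_k=W(A^\dagger)^k\mathcal V^\dagger$, and $S=S_0\ge0$. Then $w=2S_{12}$, and the potential matrix of $w$ is $P=2[S,p]$. The last identity in (4.4) gives
$$\mathcal VA\Gamma^{-1}=SW-WA^\dagger,\qquad\mathcal VA^2\Gamma^{-1}=(S^2-S_1)W-SWA^\dagger+W(A^\dagger)^2.$$
Differentiating $W$ and $S$ and inserting these identities, we find
$$W_x=2pWA^\dagger+PW,\qquad S_x=PS-2[S_1,p],$$
$$W_t=-4ipW(A^\dagger)^2-2iPWA^\dagger+2iS_xW.$$
The diagonal entries of $S_x$ are $\frac12|w|^2$ and $-\frac12|w|^2$, so $2S_x=D$.

Now let $Y_k=W(A^\dagger)^k(\lambda+iA^\dagger)^{-1}\mathcal V^\dagger$. Then $\Theta=I-iY_0$, $Y_{k+1}=i\lambda Y_k-iS_k$, and
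$$(Y_0)_x=PY_0-2[Y_1,p],\qquad(Y_0)_t=4i[Y_2,p]-2iPY_1+2iS_xY_0.$$
Eliminating $Y_1$ and $Y_2$ yields
$$\Theta_x=-i\lambda[J,\Theta]+P\Theta,\qquad\Theta_t=-2i\lambda^2[J,\Theta]+(2\lambda P+iD)\Theta.$$
Thus $\Theta e^{-i\theta J}$ solves (2.1). It is invertible for large $\lambda$, so the compatibility condition holds. Analyticity is clear from (4.2) and (i). This proves (ii).

The coefficients in (2.1) have trace zero. Hence $\det\Theta=1-i\lambda^{-1}\operatorname{tr}S+O(\lambda^{-2})$ is independent of $(x,t)$, and $\operatorname{tr}S=\tau$. Part (iii) now follows from $S\ge0$, from $|w|^2=2(S_{11})_x=-2(S_{22})_x$, and from $\partial_x\log\det\Gamma=-2S_{22}$. ∎

To compare with [2], suppose that the space is finite dimensional and that both $(A,B^\dagger)$ and $(A,C)$ are observable. Then the eigenvalues of $A$ have positive real parts, and $Q$ and $I-Q$ are invertible. Put $N=(I-Q)^{-1}$. Then $AN+NA^\dagger=(NB)(NB)^\dagger$, and (4.2) becomes
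$$w=-2(NB)^\dagger(I+E^\dagger QEN)^{-1}E^\dagger C^\dagger.\tag{4.6}$$
This is formula (6.9) of [2] for the minimal triplet $(A,NB,C)$. The form (4.2) avoids $N$, which need not exist in infinite dimensions.

## 5. COMPARISON OF THE JOST MATRICES

We return to the triplet (3.3), and define
$$M_R(\lambda;x,t)=\omega(\lambda)\Theta(\lambda;x,t),\qquad Z(\lambda;x,t)=M(\lambda;x,t)M_R(\lambda;x,t)^{-1}.$$
The matrix $M_R$ solves (2.2) with potential $u_R$. We first show that Theorem 3.2 persists at every $(x,t)$, with bounds that do not depend on $(x,t)$. We write $|Z|$ for the Hilbert–Schmidt norm.

**Proposition 5.1** *For all real $x,t$ the following hold.*

*(i) In $\mathbf C^+$, $Z$ is analytic, $|Z|^2\le2$, and $|d_R|^2\le|\det Z|\le1$. Also, $Z(i\kappa)\to I$ as $\kappa\to\infty$.*

*(ii) $Z$ continues analytically to $|\lambda|<R$, with $Z(\lambda)^{-1}=Z(\bar\lambda)^\dagger$.*

*(iii) In $\mathbf C^+$ we have $|\det M_R|\ge|a|$, and the columns of $M_R$ have lengths between $|a|$ and $1$.*

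PROOF: Let $U_R$ solve (2.1) with potential $u_R$ and equal $I$ at the origin. It is entire in $\lambda$, has determinant one, and is unitary for real $\lambda$. Theorem 4.1 gives $M_R(\lambda;x,t)=U_RM_R(\lambda;0,0)e^{i\theta J}$. When we combine this with (2.9), the exponentials cancel:
$$Z(\lambda;x,t)=U(\lambda;x,t)\,Z(\lambda;0,0)\,U_R(\lambda;x,t)^{-1}.$$
Consequently $Z$ is unitary on $(-R,R)$, and $\det Z$ is independent of $(x,t)$. Both $Z$ and $M_R$ are analytic in $\mathbf C^+$ and bounded on its bounded subsets. They are also bounded near infinity, because $M$ is bounded and $M_R\to I$. The limit in (i) follows from Proposition 2.1.

For real $|\lambda|>R$ the matrix $M_R$ is unitary, so $|Z|^2=|M|^2=2$ there. Hence $|Z|^2=2$ almost everywhere on $\mathbf R$. It follows that $|Z|^2\le2$ and $|\det Z|\le\frac12|Z|^2\le1$ in $\mathbf C^+$. The lower bound in (i) comes from Theorem 3.2.

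By (i), $Z^{-1}$ is bounded on $\mathbf C^+\cap\{|\lambda|\le r\}$ for $r<R$. Reflection across $(-R,R)$ and Morera's theorem give (ii).

The columns of $M_R=Z^{-1}M$ have length one on $(-R,R)$, and also outside, where $M_R$ is unitary. So they have length at most one in $\mathbf C^+$. Each length is then at least $|\det M_R|=|a|/|\det Z|\ge|a|$. ∎

**Theorem 5.2** *For each fixed $\kappa\ge1$, as $R\to\infty$,*
$$\sup_{x,t}|Z(i\kappa;x,t)-I|\le\int_1^\infty\sqrt{1-|d_R(iy)|^2}\,\frac{dy}y\longrightarrow0,\tag{5.1}$$
$$\sup_t\|Z_{12}(i\kappa;\cdot,t)\|_2=O(R^{-1/2}).\tag{5.2}$$

PROOF: Compose $Z$ with a conformal map of the unit disc onto $\mathbf C^+$ that sends $0$ to $iy$. Parseval's identity and $|Z|^2\le2$ give
$$4y^2|\partial_\lambda Z(iy)|^2\le2-|Z(iy)|^2\le2-2|\det Z(iy)|\le2\left(1-|d_R(iy)|^2\right).$$
Integrating from $\kappa$ to infinity, where $Z=I$, proves the inequality in (5.1). The integral tends to zero by dominated convergence, because
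$$1-|d_R(iy)|^2\le1-|a(iy)|^2=O(y^{\sigma-1/2}).$$

Both $M$ and $M_R$ satisfy (2.4). From $Z=M\operatorname{adj}M_R/\det M_R$ we therefore get
$$\|Z_{12}(\lambda)\|_2,\ \|Z_{21}(\lambda)\|_2\le\frac{(\operatorname{Im}\lambda)^{-1/2}}{|\det M_R(\lambda)|},\qquad\lambda\in\mathbf C^+.$$
In the lower half of the disc, Proposition 5.1(ii) gives $|Z_{12}(\lambda)|=|Z_{21}(\bar\lambda)|/|\det Z(\bar\lambda)|$. Since $\det Z\det M_R=a$, in both halves we have
$$\log\|Z_{12}(\lambda;\cdot,t)\|_2\le-\tfrac12\log|\operatorname{Im}\lambda|+\ell(\lambda),\qquad|\lambda|<R.\tag{5.3}$$

The matrix $Z$ is locally bounded in this disc, uniformly in $x$, and is continuous in $x$ for nonreal $\lambda$. So, for each bounded interval $\Delta$, the function $Z_{12}$ is analytic in the disc with values in $L^2(\Delta)$. For $R>2\kappa$, average (5.3) over the disc of radius $R/2$ about $i\kappa$. Subharmonicity and Proposition 2.2 yield
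$$\log\|Z_{12}(i\kappa;\cdot,t)\|_{L^2(\Delta)}\le-\tfrac12\log R+c+c\,\ell(2iR),$$
with an absolute constant $c$. Since $\ell(2iR)\to0$ and $\Delta$ is arbitrary, (5.2) follows. ∎

## 6. THE SOLUTION OF THE INITIAL-VALUE PROBLEM

Let $\mathcal F$ be the family of all functions $u(\cdot,t)$ and $u_R(\cdot,t)$, with $t\in\mathbf R$ and $R>0$. We write $\rho_\kappa[v]$ for the function $\rho$ of Proposition 2.1. The function $\ell$ always refers to $q$.

Suppose $v=u_R(\cdot,t)$ and $\varepsilon_\kappa(v)\le\varepsilon_0$. Both (2.8) and the second column of $M_R(i\kappa)$ are bounded solutions of (2.3). Their determinant is a multiple of $e^{2\kappa x}$, so it vanishes. Thus
$$\rho_\kappa[u_R]=(M_R)_{12}/(M_R)_{22}.\tag{6.1}$$
Integrating $(\log|m|^2)'$ for this column and using Proposition 5.1(iii), we find
$$2\kappa\int_{\mathbf R}\frac{|\rho_\kappa[v]|^2}{1+|\rho_\kappa[v]|^2}\,dx\le\ell(i\kappa).\tag{6.2}$$
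By (2.7) and Proposition 2.3, (6.2) holds with equality for $v=u(\cdot,t)$.

The next bound follows the method of [14,15].

**Proposition 6.1** *If $0<\sigma<1/2$, then $\sup_{v\in\mathcal F}\|v\|_{-\sigma,K}\to0$ as $K\to\infty$.*

PROOF: Suppose $\varepsilon_K(v)\le\varepsilon_0$. For $\kappa\ge K$ we then have $\varepsilon_\kappa\le(\kappa/K)^{\sigma-1/2}\varepsilon_K$. We estimate the two terms on the right of (2.5). For the linear term we use
$$\int_K^\infty\frac{\kappa^{1-2\sigma}\,d\kappa}{4\kappa^2+\xi^2}\asymp(K^2+\xi^2)^{-\sigma}.$$
For the other term, (2.6) gives
$$\int_K^\infty\kappa^{1-2\sigma}\|(2\kappa-\partial_x)^{-1}(\bar v\rho_\kappa^2)\|_2^2\,d\kappa\lesssim\|v\|_{-\sigma,K}^2\int_K^\infty\varepsilon_\kappa^4\,\frac{d\kappa}\kappa\lesssim\varepsilon_K^4\|v\|_{-\sigma,K}^2.$$
After decreasing $\varepsilon_0$ if necessary, we conclude that
$$\|v\|_{-\sigma,K}^2\asymp\int_K^\infty\kappa^{1-2\sigma}\|\rho_\kappa[v]\|_2^2\,d\kappa.\tag{6.3}$$

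Put $L(K)=\int_K^\infty\kappa^{-2\sigma}\ell(i\kappa)\,d\kappa$. By (2.7) and (6.3) for $q$, this is finite for large $K$, and so it tends to zero. For $v\in\mathcal F$, (6.2) and (6.3) give
$$\varepsilon_K(v)\le\varepsilon_0\quad\Longrightarrow\quad\varepsilon_K(v)^2\le\|v\|_{-\sigma,K}^2\le cL(K),\tag{6.4}$$
with $c$ depending only on $\sigma$.

Choose $K_0\ge1$ with $cL(K_0)<\varepsilon_0^2$. For each $v\in\mathcal F$, the function $K\mapsto\varepsilon_K(v)$ is continuous and tends to zero. By (6.4) it never equals $\varepsilon_0$ on $[K_0,\infty)$, so it stays below $\varepsilon_0$ there. Thus the conclusion of (6.4) holds for all $K\ge K_0$. ∎

We can now prove the main result.

**Theorem 6.2** *Let $-1/2<s\le0$ and $q\in H^s(\mathbf R)$, and let $u$ solve (1.1). For $R>0$, let $u_R$ be given by (1.2) with the triplet (3.3). Then $u_R$ is a bounded real-analytic solution of the NLS equation on the whole $xt$-plane, and*
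$$\lim_{R\to\infty}\ \sup_{t\in\mathbf R}\|u(\cdot,t)-u_R(\cdot,t)\|_{H^s}=0.$$

PROOF: The first assertion follows from Proposition 3.1 and Theorem 4.1. Let $\Pi_K$ be the Fourier projection onto $|\xi|\le K$.

Suppose first that $s<0$, and fix $\delta>0$. By Proposition 6.1, $\mathcal F$ is bounded in $H^s$, and there is $K$ such that $\|(I-\Pi_K)v\|_{H^s}\le\delta$ on $\mathcal F$. Choose $r$ with $1/2<r<1-\sigma$. For large $\kappa$, (2.6) gives
$$\|\bar v\rho_\kappa[v]^2\|_{H^s}\lesssim\|v\|_{H^s}\|\rho_\kappa[v]\|_{H^r}^2\lesssim\kappa^{2(r+\sigma-1)}\|v\|_{H^s}^3.$$
Fix $\kappa$ so large that, for every $v\in\mathcal F$, we have $\varepsilon_\kappa(v)\le\varepsilon_0$ and the left side is at most $\delta$.

Write $\rho=\rho_\kappa[u]$ and $\rho_R=\rho_\kappa[u_R]$. Subtracting the two Riccati equations (2.5), we obtain
$$\|u-u_R\|_{H^s}\le4\delta+(2\kappa+K)\|\rho-\rho_R\|_2.\tag{6.5}$$
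From $M=ZM_R$ and (6.1), at $\lambda=i\kappa$ we have
$$\rho-\rho_R=\frac{Z_{12}+(Z_{11}-Z_{22})\rho_R-Z_{21}\rho_R^2}{Z_{22}+Z_{21}\rho_R}.$$
Here $|\rho_R|\le1$, and $\|\rho_R\|_2$ is bounded uniformly in $t$ and $R$ by (6.2). Theorem 5.2 therefore gives $\sup_t\|\rho-\rho_R\|_2\to0$. Since $\delta$ is arbitrary, (6.5) proves the theorem for $s<0$.

Now let $s=0$. The triplets do not depend on the choice of $s$, so we already have convergence in $H^{-1/4}$, uniformly in $t$. For $v\in L^2$ and large $\kappa$, (2.5) and (2.6) with $\sigma=0$ give
$$4\kappa^2\int\frac{|\rho_\kappa[v]|^2}{1+|\rho_\kappa[v]|^2}\,dx=\|v\|_2^2-\int\frac{\xi^2|\hat v|^2}{4\kappa^2+\xi^2}\,d\xi+O\left(\frac{\|v\|_2^4}\kappa\right).\tag{6.6}$$
Letting $\kappa\to\infty$ and using (6.2), we get
$$\|u_R(\cdot,t)\|_2^2\le\lim_{\kappa\to\infty}2\kappa\,\ell(i\kappa)=\|u(\cdot,t)\|_2^2=\|q\|_2^2.\tag{6.7}$$

For $v=u(\cdot,t)$, neither the left side of (6.6) nor $\|v\|_2$ depends on $t$. Hence the $\xi$-integral differs from its value at $t=0$ by $O(1/\kappa)$, uniformly in $t$. It follows that $\sup_t\|(I-\Pi_K)u\|_2\to0$ as $K\to\infty$, a fact also proved in [13]. By (6.7),
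$$\|u-u_R\|_2^2\le2\operatorname{Re}\langle u-u_R,u\rangle\le2\|q\|_2\|\Pi_K(u-u_R)\|_2+4\|q\|_2\|(I-\Pi_K)u\|_2.$$
Take the supremum over $t$, let $R\to\infty$, and then let $K\to\infty$. ∎

## 7. EXAMPLES AND THE CLOSURE OF THE MULTISOLITONS

**Example 7.1** Suppose that the zeros of $a$ and the support of $\nu$ lie in $|\lambda|\le R$. Then $|d_R|=1$, and (5.1) gives $Z=I$. By (6.1) and (2.5), $u=u_R$, so no limit is needed. This applies to every multisoliton once $R$ is large enough.

**Example 7.2** Let $q=\pi/2$ on $[0,1]$ and $q=0$ elsewhere. With $k^2=\lambda^2+\pi^2/4$, we have
$$M(\lambda;0,0)=\begin{bmatrix}1&-\dfrac\pi2e^{i\lambda}\dfrac{\sin k}k\\[8pt]0&e^{i\lambda}\left(\cos k-i\lambda\dfrac{\sin k}k\right)\end{bmatrix}.$$
Here $a(0)=0$, and the reflection coefficient has a real pole. The Fourier integral in the usual Marchenko kernel is therefore singular. The spaces $\mathcal X_R$ involve only the bounded matrix above, and Theorem 6.2 applies unchanged.

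Finally we determine which data can be approximated with finite matrices. Call $q$ *reflectionless* if the columns of $M(\lambda;0,0)$ are orthogonal for almost every real $\lambda$. For Schwartz data this means that the reflection coefficient vanishes. An analog of the next theorem for the Benjamin–Ono equation is due to Gassot and Gérard [10].

**Theorem 7.3** *A function $q\in L^2$ is an $L^2$ limit of initial values of the multisoliton solutions of [2] if and only if it is reflectionless.*

PROOF: The Jost matrix of a multisoliton is unitary on $\mathbf R$, so it is a contraction in $\mathbf C^+$. By Proposition 2.1 the latter property passes to $L^2$ limits. A contraction whose columns have length one is unitary. Proposition 2.3 therefore shows that the condition is necessary.

Conversely, let $q$ be reflectionless. We may assume $q\ne0$, since solitons can have arbitrarily small mass. Fix a large $R$. By Theorem 3.2, $F=M_R(\cdot;0,0)$ is unitary on $\mathbf R$ and contractive in $\mathbf C^+$. It is analytic at infinity, with value $I$.

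Hence $G=2i(I-F)(I+F)^{-1}$ has nonnegative imaginary part in $\mathbf C^+$, vanishes at infinity, and is selfadjoint for large real $\lambda$. By the Herglotz representation,
$$G=V_0(H-\lambda)^{-1}V_0^\dagger,$$
with $H$ bounded and selfadjoint on some Hilbert space, and $V_0$ a bounded map into $\mathbf C^2$. Let $-B^\dagger$ and $C$ be the rows of $V_0$, and put $A=-iH+\frac12V_0^\dagger V_0$. This triplet is admissible. By the resolvent identity, its matrix (4.3) at the origin is $(I-iG/2)^{-1}(I+iG/2)=F$. Let $w$ be its solution (4.2).

For any solution $I+\sum_{k\ge1}F_k(x)\lambda^{-k}$ of (2.2), we have
$$P=i[J,F_1],\qquad F_k'=-i[J,F_{k+1}]+i[J,F_1]F_k.$$
Its value at $x=0$ thus determines all derivatives of the potential there. By analyticity, $w(\cdot,0)=u_R(\cdot,0)$. Also, $\det F(i\kappa)=1-\tau/\kappa+O(\kappa^{-2})$ and $|\det F|\ge|a|$. So (6.7) gives $2\tau\le\|q\|_2^2$.

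Approximate $H$ in norm by selfadjoint operators with finite spectrum. For each of them, the range of $V_0^\dagger$ generates a finite-dimensional reducing subspace, and we restrict the triplet to it. A further arbitrarily small change of $(H,V_0)$ makes both $(A,B^\dagger)$ and $(A,C)$ observable. Indeed, this can fail only on the zero set of a real polynomial, and that polynomial is nonzero when $B=C^\dagger$ is cyclic for $H$.

By (4.6), we obtain in this way multisolitons $w_n$ of the form given in [2]. By (4.5), $\Gamma$ depends continuously on the triplet, so $w_n\to w$ pointwise. Theorem 4.1(iii) gives $\limsup_n\|w_n\|_2^2\le2\tau\le\|q\|_2^2$. At $t=0$ the functions $w_n$ therefore converge weakly to $u_R$, and
$$\limsup_{n\to\infty}\|w_n-u_R\|_2^2\le\|q\|_2^2-\|u_R\|_2^2.$$
By Theorem 6.2, $u_R(\cdot,0)\to q$ in $L^2$, so the right side tends to zero as $R\to\infty$. A diagonal sequence of multisolitons converges to $q$. ∎
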